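\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\lr}{\mathbf{L}(\mathbb R)}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\ut}{\mathsf{UT}}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\T}{\mathcal T}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Many ultrafilters and no idempotents]{Many ultrafilters and no idempotents,\\ with a companion result on recurrence without choice}
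\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming only the consistency of $\zf$, we construct a model of $\zf+\dc$ with no idempotent ultrafilter, in which a single function extends every filter on $\omega$ that belongs to $\lr$ (in particular, every projective filter) to an ultrafilter. Di Nasso and Tachtsis proved that such a function produces an idempotent if it is defined on all filters, and asked whether one nonprincipal ultrafilter already does. Our model is built from a tower of measure algebras, in which each potential idempotent is spoiled at the stage where it first appears. We also prove that Birkhoff's recurrence theorem for compact Hausdorff systems is not a theorem of $\zf+\dc$.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that, without the Axiom of Choice, even a very rich supply of ultrafilters on $\omega$ may fail to contain an idempotent. Di Nasso and Tachtsis~\cite[Question (5)]{dnt}, and also Tachtsis~\cite[Question 4]{tachtsis}, asked whether $\zf$ proves that an idempotent ultrafilter exists as soon as a nonprincipal one does. We prove that the answer remains negative even when the one ultrafilter is replaced by a simultaneous choice of ultrafilters extending all the filters in $\lr$. No large cardinal is used.

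Let us recall the notions involved. All filters are proper, and we write $A-n=\{m\mid m+n\in A\}$. The {\bf sum} of two ultrafilters on $\omega$ is given by
\[
A\in u+v\iff\{n\mid A-n\in v\}\in u ,
\]
and an {\bf idempotent} is a nonprincipal $u$ with $u+u=u$. An idempotent contains $N\omega$ for every $N\geq1$, since its residue modulo $N$ is idempotent. We say that $u$ {\bf generates a free subsemigroup} if $u,u+u,u+u+u,\ldots$ are all distinct. The statement $\ut(X)$ says that every filter on $X$ extends to an ultrafilter; thus $\ut(\omega)$ expresses the compactness of $\beta\omega$.

On the positive side, Di Nasso and Tachtsis~\cite[Theorem 3.2]{dnt} obtained idempotents in $\zf$ from any function $\Phi$ assigning to each filter on $\omega$ an ultrafilter that extends it, and they derived such a function from $\ut(\mathbb R)$. Tachtsis~\cite{tachtsis} deduced the general Ellis--Numakura lemma from the Boolean Prime Ideal Theorem. So models of that principle, such as the recent one of Zapletal~\cite{zapletal}, always have idempotents. On the negative side, the closest earlier work is by Fern\'andez-Bret\'on, Navarro-Castillo and Soria-Rojas~\cite{fns}. They proved that no idempotent can be built from a selective ultrafilter $p$ by taking limits and Rudin--Keisler images. They concluded that the Solovay model extended by $p$ has no idempotents, provided that all its ultrafilters are built in this way, as conjectured by Blass (see~\cite[p.~251]{blass}). That approach depends on the ultrafilters being scarce, and it leaves open whether idempotents can be avoided once the familiar filters can all be extended.

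Our main result, Theorem~\ref{thm:main}, is that the following statements are jointly consistent with $\zf+\dc$.
\begin{enumerate}
\item There is a function $\Phi$ that assigns to every filter $\mathscr F\in\lr$ on $\omega$ an ultrafilter $\Phi(\mathscr F)\supseteq\mathscr F$.
\item There is no idempotent ultrafilter.
\end{enumerate}
In this model there are, for example, ultrafilters all of whose members have positive upper density, and ultrafilters all of whose members contain the finite sums of an infinite sequence. The recursion in~\cite{dnt} applies $\Phi$ to filters defined from earlier values of $\Phi$; our theorem shows that no argument can confine its use to filters in $\lr$. We do not settle whether the full statement $\ut(\omega)$ yields an idempotent. We do prove a companion result, Theorem~\ref{thm:birkhoff}, in which compactness holds for a subalgebra of $\wp(\Z)$: it is consistent with $\zf+\dc$ that a homeomorphism of a nonempty separable compact Hausdorff space has no recurrent point.

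The difficulty in the main theorem is that we must control every ultrafilter of the model, and we have no classification of them. We begin with many random sets of integers, and draw the values of $\Phi$ from a symmetric probability distribution. This creates new reals, so the process is repeated $\omega_1$ times. An ultrafilter $u$ of the final model leaves a trace on the random sets, and we show that this trace is independent of the past at the stage where it first appears. That leaves room to condition the latest distribution on a null event, so that a spare random set $A$ satisfies $A\in u$ and $A-n\notin u$ for all $n\neq0$. This can be done for all possible traces at once. Several ingredients are classical. Symmetry arguments that flip a generic set come from Feferman~\cite{feferman}, and the use of homogeneity from Solovay~\cite{solovay}. Random reals and averaging over symmetries were used to obtain definable measures by Pincus and Solovay~\cite{pincus-solovay}. Relatively independent self-joinings are a standard tool of ergodic theory~\cite{furstenberg}.

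Section 2 contains the conditioning argument, which takes place in $\zfc$ and involves no forcing. Section 3 builds the model. Section 4, on recurrence, can be read independently of the other two.

\section{Prescribing the values of new points}

A {\bf measure algebra} is always a probability algebra $(\B,\mu)$; see~\cite{fremlin} for background. Its subalgebras are understood to be closed, and its embeddings and automorphisms preserve measure, whereas a {\it Boolean homomorphism} need not. We identify events with their indicator functions, and regard elements of $\B^\Z$ as names for subsets of $\Z$. A Boolean algebra with a finitely additive probability has a {\bf completion}, which is a measure algebra.

For $\A\subseteq\B$, the {\bf relative square} $\B\otimes_\A\B$ is generated by two copies of $\B$, with
\[
\mu(a\wedge b')=\int\E(a\mid\A)\,\E(b\mid\A)\,d\mu ;
\]
a prime always denotes the second copy. An automorphism of $\B$ that leaves $\A$ invariant acts diagonally on the square.

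\subsection{Gates and systems}

Let $\lambda=2^{\mathfrak c}$. Fix a set $I$ of {\bf coordinates}, partitioned into {\bf blocks} of size $\lambda$. There are {\bf main} blocks $M_j$ ($j<\omega_2$) and {\bf reserve} blocks $R_{t,\alpha}$ ($t<\omega_1$, $\alpha<\omega_2$). Each block is assigned a {\bf level} below $\omega_2$, shared by its members. The block $M_j$ has level $j$, and for all $t$ and $j$ there are unboundedly many $\alpha$ such that $R_{t,\alpha}$ has level $j$. Put
\[
U_t=\bigcup\{R_{s,\alpha}\mid s<t,\ \alpha<\omega_2\}\quad(t\leq\omega_1),\qquad R=U_{\omega_1}.
\]

Let $\B_0$ be the measure algebra of $2^{I\times\Z}$, and let $X_k\in\B_0^\Z$ name the $k$-th random set. Let $\mathcal C_j$ be the Boolean algebra of names generated by the finite sets, the periodic sets, and the translates $X_k-n$ with $k$ of level less than $j$.

\begin{definition}
Let $F$ be a finite set of coordinates of level $j$, let $D_1,\ldots,D_q\in\mathcal C_j$ partition $\Z$, and let $\pi_1,\ldots,\pi_q$ be permutations of $2^F$. Apply $\pi_i$ to $(X_k(n))_{k\in F}$ whenever $n\in D_i$, and leave the other coordinates alone. The resulting automorphism of $\B_0$ is a {\bf gate} of level $j$ on $F$. It is {\bf periodic} if the $D_i$ are periodic sets, and {\bf constant} if $q=1$.
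\end{definition}

For example, the transposition $(l\,k)$ of two coordinates of the same level is a constant gate, and so is the map $\tau_{l,k}$ that replaces $X_l$ by $X_l\sd X_k$. If $l$ has level $j$ and $D\in\mathcal C_j$, then $X_l\mapsto X_l\sd D$ is a gate.

Let $U$ be a union of reserve blocks; coordinates outside $U$ are called {\bf free}. Let $\Gamma_j(U)$ be the group of gates of level $j$ that send each $X_k$, $k\in U$, to some $X_{k'}$ with $k'$ in the same block as $k$. Such a gate may read the coordinates in $U$, but can change them only by permuting them. Let $\Gamma(U)$ be the group generated by all the $\Gamma_j(U)$, and put $\Gamma=\Gamma(R)$. These groups decrease as $U$ grows. Each $\Gamma_j(U)$ is locally finite, and $\Gamma_i(U)$ normalizes $\Gamma_j(U)$ for $i<j$. Since an extension of a locally finite group by a locally finite group is locally finite, so is $\Gamma(U)$.

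\begin{definition}
Suppose that $\Gamma(U)$ acts on a measure algebra $\B\supseteq\B_0$, extending its action on $\B_0$. A set $S\subseteq I$ {\bf supports} $a\in\B$ if every element of $\Gamma(U)$ that fixes $X_k$ for all $k\in S$ also fixes $a$. We call $\B$ a {\bf $U$-system} if each of its elements has a countable support.
\end{definition}

If $S$ supports $a$, and the names $gX_k$ ($k\in S$) depend only on coordinates in $S'$, then $S'$ supports $ga$. An inclusion between systems is always meant to be equivariant.

\subsection{Points}

The next definition describes the trace that an invariant ultrafilter leaves on the sets $X_k-n$, for a fixed $n$.

\begin{definition}
Let $\Gamma(U)$ act on $\B$, and let $L$ be an infinite set of free coordinates of level $j$. A {\bf point} $\zeta$ on $L$ consists of a {\bf domain} $d\in\B$, a {\bf position} $n\in\Z$, and {\bf bits} $\zeta_k\leq d$ ($k\in L$), subject to the following requirement. Every periodic gate on a finite subset of $L$ fixes $d$, and transforms $(\zeta_k)_{k\in L}$ below $d$ by the same Boolean rule by which it transforms $(X_k(n))_{k\in L}$.

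The point is {\bf $U$-stable} if, for $i\geq j$, every $g\in\Gamma_i(U)$ fixes $d$, and fixes $\zeta_k$ whenever it fixes $X_k$.
\end{definition}

For two points on $L$ and $F\subseteq L$, let $[\zeta=_F\eta]$ be the event that both are defined and that their bits agree on $F$. We write $[\zeta=\eta]$ when $F=L$.

\begin{lemma}\label{lem:independence}
Let $Z$ be a finite set of points on $L$, and let $\mathbb I$ be the subalgebra fixed by the constant gates on $L$.
\begin{enumerate}
\item The events $[\zeta=\eta]$, for $\zeta,\eta\in Z$, belong to $\mathbb I$. Conditionally on $\mathbb I$, the bits of the distinct defined members of $Z$ are independent and fair.
\item If $L'\subseteq L$ is infinite, then $[\zeta=_{L'}\eta]=[\zeta=\eta]$.
\item If $\zeta$ and $\eta$ have different positions, then $[\zeta=\eta]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $F$, the event $[\zeta=_F\eta]$ is fixed by the constant gates on $F$. These events decrease to $[\zeta=\eta]$, which is therefore in $\mathbb I$. Take a nonzero $a\in\mathbb I$ that decides which members of $Z$ are defined and which are equal, and let $\zeta^1,\ldots,\zeta^q$ represent the equality classes. Given $a$, the law of $(\zeta^1\rest F,\ldots,\zeta^q\rest F)$ is invariant under all permutations of $2^F$. Hence, conditionally on its entries being distinct, this tuple is uniformly distributed among the tuples with distinct entries. As $F$ grows, the probability that the entries are distinct tends to $1$. So the restrictions to any fixed finite set are uniform and independent. This proves (1), and (2) follows from it.

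For (3), take a periodic set $D$ that contains the position of $\zeta$ but not that of $\eta$. The gate $X_k\mapsto X_k\sd D$ fixes $[\zeta=\eta]$ by (2), but it flips $\zeta_k$ and not $\eta_k$.
\end{proof}

Let $\A\subseteq\B$ be an invariant subalgebra. For a point $\zeta$ and a finite $F\subseteq L$, working in $\B\otimes_\A\B$, put
\[
c_F(\zeta/\A)=\mu([\zeta=_F\zeta'])=\sum_{\sigma\in2^F}\big\|\E\big(d\wedge[\zeta\rest F=\sigma]\mid\A\big)\big\|_2^2 .
\]
This quantity increases with $\A$. By martingale convergence, it is continuous along increasing chains of subalgebras.

\begin{definition}
The point $\zeta$ is {\bf new over $\A$} if $[\zeta=\zeta']=0$ in $\B\otimes_\A\B$.
\end{definition}

Equivalently, $\inf_Fc_F(\zeta/\A)=0$. By Lemma~\ref{lem:independence}, this is also equivalent to $c_F(\zeta/\A)\leq2^{-|F|}$ for all $F$. If $\zeta$ is new over $\A$ and $\eta$ is any point on $L$, then $[\zeta=\eta']=0$, because the Cauchy--Schwarz inequality gives $\mu([\zeta=_F\eta'])^2\leq c_F(\zeta/\A)$.

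\subsection{Conditioning on a null event}

We can now spend one reserve block to prescribe the bits of all new stable points, without disturbing $\A$.

\begin{lemma}\label{lem:round}
Let $\A\subseteq\B$ be $U$-systems, and let $Q$ be a reserve block disjoint from $U$. There are a $(U\cup Q)$-system $\B^+$ and a $\Gamma(U\cup Q)$-equivariant Boolean homomorphism $h:\B\to\B^+$ with dense range such that:
\begin{enumerate}
\item $h$ preserves the measure of each element of $\A$, and of each element with a support disjoint from $Q$;
\item if $\zeta$ is a $U$-stable point on $Q$ that is new over $\A$, with domain $d$ and position $n$, then for all $k\in Q$ we have $h(\zeta_k)=h(d)$ if $n=0$, and $h(\zeta_k)=0$ if $n\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a finite set of points on $Q$, and let $F\subseteq Q$ be finite. Let $N$ be the random number of distinct defined members of $Z$. Let $C$ be the event that, on $F$, each defined member of $Z$ is constantly $1$ if its position is $0$, and constantly $0$ otherwise. Put
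\[
\rho_{Z,F}=2^{N|F|}\cdot C .
\]
By Lemma~\ref{lem:independence}(3), equal points receive the same prescription. So Lemma~\ref{lem:independence}(1) gives $\E(\rho_{Z,F}\mid\mathbb I)=1$, where $\mathbb I$ is the subalgebra fixed by the constant gates on $Q$. This subalgebra contains every element with a support disjoint from $Q$.

Suppose that the members of $Z$ are new over $\A$. In $\B\otimes_\A\B$, no member of $Z$ is equal to a member of $Z'$, so $\rho_{Z,F}\,\rho_{Z,F}'=\rho_{Z\cup Z',F}$. By the previous paragraph, applied in the square, this function has integral $1$. Thus $\E(\rho_{Z,F}\mid\A)$ has both integral and $L^2$-norm equal to $1$, so it is constantly $1$. We conclude that the probability $\rho_{Z,F}\,d\mu$ agrees with $\mu$ on all the elements mentioned in (1).

Let $\mathcal Z$ be the set of points mentioned in (2), and let $j$ be the level of $Q$. An element of $\Gamma_i(U\cup Q)$ with $i<j$ fixes the $X_k$ ($k\in Q$), commutes with the periodic gates on $Q$, normalizes $\Gamma_{i'}(U)$ for $i'\geq j$, and leaves $\A$ invariant. So it permutes $\mathcal Z$. An element of $\Gamma_i(U\cup Q)$ with $i\geq j$ is the product of a finitary permutation of $Q$ and a gate that fixes every $X_k$, $k\in Q$. By stability, it merely permutes the bits of each $\zeta\in\mathcal Z$ accordingly. Hence $\Gamma(U\cup Q)$ acts on $\mathcal Z$ and on $Q$ in such a way that $g\rho_{Z,F}=\rho_{gZ,gF}$.

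Consider the triples $(K,Z,F)$, where $K$ is a finite subgroup of $\Gamma(U\cup Q)$, and $Z\subseteq\mathcal Z$ and $F\subseteq Q$ are finite and $K$-invariant. By local finiteness, these triples form a directed set that exhausts the group, $\mathcal Z$ and $Q$. Let $m\in[0,1]^\B$ be a cluster point of the corresponding net of measures $\rho_{Z,F}\,d\mu$. Then $m$ is a $\Gamma(U\cup Q)$-invariant finitely additive probability. It agrees with $\mu$ where (1) requires, and it vanishes on every event that violates a prescription in (2). Let $\B^+$ be the completion of $(\B,m)$ and $h$ the canonical map. Each element of $\B^+$ is the limit of a sequence from the range of $h$, so it has a countable support.
\end{proof}

We identify $\A$ with its image under $h$. The algebra $\B^+$ may contain points that do not come from $\B$. To catch these as well, we repeat the operation $\omega_2$ times.

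\begin{proposition}\label{prop:treat}
Let $t<\omega_1$, and let $\A\subseteq\B$ be $U_t$-systems of size $\lambda$. There are a $U_{t+1}$-system $\B^\sharp\supseteq\A$ of size $\lambda$ and a $\Gamma(U_{t+1})$-equivariant Boolean homomorphism $h:\B\to\B^\sharp$, equal to the identity on $\A$, with the following property.

Suppose that $\zeta^n$ ($n\in\Z$) are $R$-stable points on $M_j$ in $\B^\sharp$, all new over $\A$ and with the same domain $d$, and that $\zeta^n$ has position $n$. Then there are $l\in M_j$ and $k\in R$ of level $j$ such that
\[
\zeta^0_l\sd\tau_{l,k}\zeta^0_l=d,\qquad\zeta^n_l\sd\tau_{l,k}\zeta^n_l=0\quad(n\neq0).
\]
\end{proposition}

\begin{proof}
Put $W_\alpha=U_t\cup\bigcup_{\beta<\alpha}R_{t,\beta}$. We build $W_\alpha$-systems $\B^\alpha\supseteq\A$ for $\alpha\leq\omega_2$, together with commuting equivariant Boolean homomorphisms $h_{\alpha\beta}:\B^\alpha\to\B^\beta$. Start with $\B^0=\B$, and obtain $\B^{\alpha+1}$ from Lemma~\ref{lem:round} with $Q=R_{t,\alpha}$. At a limit $\gamma$, form the direct limit of the Boolean algebras. Give the class of $a\in\B^\alpha$ the measure $\lim_\beta\mu(h_{\alpha\beta}a)$, taken along an ultrafilter on $\gamma$ that contains all final segments, and complete. All these algebras have size $\lambda=\lambda^{\aleph_0}$. Let $\B^\sharp=\B^{\omega_2}$ and $h=h_{0\omega_2}$.

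Call a block {\it pending at $\alpha$} if it is $R_{t,\beta}$ for some $\beta\geq\alpha$. Let $\C^\alpha$ be the subalgebra of those elements of $\B^\alpha$ that have a countable support meeting no block pending at $\alpha$. By induction on $\beta$, the map $h_{\alpha\beta}$ embeds $\C^\alpha$ into $\C^\beta$, preserving measure. A countable set meets only boundedly many of the blocks $R_{t,\beta}$. Hence $\B^\sharp$ is the increasing union of the images of the $\C^\alpha$, $\alpha<\omega_2$.

Now let the $\zeta^n$ be given, and fix $l\in M_j$. Choose $\alpha$ such that $Q=R_{t,\alpha}$ has level $j$, and such that $d$ and the $\zeta^n_l$ are the images of elements $\bar d,f^n\in\C^\alpha$. We will use the following observation.
\begin{enumerate}
\item[$(*)$] Periodic gates on $M_j$, and transpositions within a block that is not pending at $\alpha$, belong to $\Gamma$ and map $\C^\alpha$ into itself. Since $h_{\alpha\omega_2}$ is injective on $\C^\alpha$, equations involving them can be pulled back from $\B^\sharp$ to $\C^\alpha$.
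\end{enumerate}

We claim that, for $i\geq j$, every $g\in\Gamma_i(W_\alpha)$ fixes $\bar d$, and fixes $f^n$ if it fixes $X_l$. By $(*)$ and $R$-stability, $f^n$ is fixed by each transposition that avoids $l$ and lies within a nonpending block of level $i$. Composing $g$ with such transpositions, we may assume that it fixes $X_k$ for all $k\in W_\alpha$. Let $F$ be the finite set of coordinates that $g$ changes, and let $S$ be a support witnessing that $f^n\in\C^\alpha$. Such a transposition can also exchange each member of $F\cap S$ for a member of its block outside $F\cup S\cup\{l\}$. This produces a support of $f^n$ disjoint from $F$, so $g$ fixes $f^n$. The same argument applies to $\bar d$, with no restriction concerning $l$.

Let $L$ be the set of all coordinates of level $j$ outside $W_\alpha$. For $k\in L$, put $\bar\zeta^n_k=(l\,k)f^n$. By the claim, $\sigma\bar\zeta^n_k=\bar\zeta^n_{\sigma k}$ for every finitary permutation $\sigma$ of $L$. Each instance of the definition of a point can therefore be conjugated to one that involves only $M_j$, where it holds by $(*)$. Stability follows from the claim in the same way. Thus $\bar\zeta^n$ is a $W_\alpha$-stable point on $L$, with domain $\bar d$ and position $n$.

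Next we check that $\bar\zeta^n$ is new over $\A$. Put $\A^\circ=\A\cap\C^\alpha$. Conditional expectation onto $\A$ commutes with the group, so it preserves supports. Hence $\E(a\mid\A)=\E(a\mid\A^\circ)$ for $a\in\C^\alpha$. For finite $F\subseteq M_j$ we get
\[
c_F(\bar\zeta^n/\A)=c_F(\bar\zeta^n/\A^\circ)=c_F(\zeta^n/\A^\circ)\leq c_F(\zeta^n/\A)\leq2^{-|F|}.
\]
Permutations of $L$ transfer this bound to all finite $F\subseteq L$.

So Lemma~\ref{lem:round}(2) applies to the restriction of $\bar\zeta^n$ to $Q$. Take any $k\in Q$. The gate $\tau_{l,k}$ belongs to $\Gamma$, and $\bar\zeta^n_l\sd\tau_{l,k}\bar\zeta^n_l=\bar\zeta^n_k$. Applying $h_{\alpha\omega_2}$ to this equation finishes the proof.
\end{proof}

\section{No idempotents from the filters of $\lr$}

\subsection{Names for ultrafilters}

Let $\mathbb M$ be the measure algebra of $2^\lambda$. We use two consequences of the relative form of Maharam's theorem~\cite[\S333]{fremlin}. First, every isomorphism between separable subalgebras of $\mathbb M$ extends to an automorphism. Second, an element that is fixed by all automorphisms fixing a separable subalgebra pointwise belongs to that subalgebra. It follows that the $\mathbb M$-value of a statement about finitely many reals and ordinals lies in the subalgebra generated by the names of the reals, and is respected by isomorphisms between such subalgebras. We may thus speak of its value for names taken from any measure algebra, by embedding the separable subalgebra that they generate into $\mathbb M$.

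In the extension by $\mathbb M$, use the canonical surjection from $\mathbf{Ord}\times\mathbb R$ onto $\lr$ to list the filters on $\omega$ in $\lr$ as $\mathscr F_{\alpha,r}$, with repetitions. For a given $\alpha$, the relation ``$A\in\mathscr F_{\alpha,r}$'' is determined by its values on names from one separable atomless subalgebra. There are at most $\mathfrak c^{\mathfrak c}=\lambda$ possibilities for these values, so we may restrict $\alpha$ to a fixed set $O$ of size $\lambda$. Still in the extension, let $\mathfrak P$ be the free product of the Boolean algebras $\wp(\omega)/\mathscr F$, with one factor for each of these filters. An ultrafilter on $\mathfrak P$ yields a function $\Phi$ as in the introduction.

Back in the ground model, let $\B$ be a measure algebra. Consider the formal Boolean combinations $a$ of elements of $\B$ and of symbols $[\alpha,\dot r,\dot A]$, where $\alpha\in O$ and $\dot r,\dot A\in\B^\omega$. Such a combination names an element of $\mathfrak P$: an event is read as its truth value, and a symbol as the class of $A$ in $\wp(\omega)/\mathscr F_{\alpha,r}$. Let $\|a\|\in\B$ be the value of the statement that this element is nonzero.

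\begin{definition}
$\T(\B)$ is the Boolean algebra of these combinations, where $a$ and $b$ are identified if $\|a\sd b\|=0$.
\end{definition}

The algebra $\T(\B)$ contains $\B$, and embeddings of measure algebras induce embeddings of the corresponding algebras $\T$. Each element of $\T(\B)$ comes from a separable subalgebra of $\B$. For $a\in\T(\B)$ and $e\in\B$ we have
\begin{equation}\label{eq:norm}
a\leq\|a\|\qquad\text{and}\qquad\|e\wedge a\|=e\wedge\|a\| .
\end{equation}

\subsection{The tower}

\begin{proposition}\label{prop:tower}
There are an increasing sequence of $U_t$-systems $\B_t$ ($t<\omega_1$), starting with $\B_0$ and with union $\B$, and a $\Gamma$-equivariant Boolean homomorphism $z:\T(\B)\to\B$ equal to the identity on $\B$, such that:
\begin{enumerate}
\item $\B_t$ is the closure of $\bigcup_{s<t}\B_s$ when $t$ is a limit;
\item $\B_{t+1}$ has the property of $\B^\sharp$ in Proposition~\ref{prop:treat}, with $\A=\B_t$;
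\item $\B$ is isomorphic to $\mathbb M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the $\B_t$, all of size $\lambda$, together with coherent $\Gamma(U_{t+1})$-equivariant homomorphisms $z_t:\T(\B_t)\to\B_{t+1}$ that are the identity on $\B_t$. At limit stages we follow (1).

Suppose that $\B_t$ and the $z_s$, $s<t$, are given. Let $\mathcal D=\bigcup_{s<t}\T(\B_s)$, and let $y:\mathcal D\to\B_t$ be the union of the $z_s$ (for $t=0$, take $\mathcal D=\{0,1\}$). If $a\in\mathcal D$, $e\in\B_t$ and $e\wedge a=0$, then \eqref{eq:norm} gives $e\wedge y(a)\leq e\wedge\|a\|=0$. By Sikorski's extension criterion and extension theorem~\cite[\S5]{koppelberg}, the map $y$ and the identity on $\B_t$ have a common extension to a Boolean homomorphism $\T(\B_t)\to\B_t$. Composing it with $\mu$ gives a finitely additive probability $m$ on $\T(\B_t)$ such that
\[
m\rest\B_t=\mu\qquad\text{and}\qquad m(a\sd y(a))=0\quad(a\in\mathcal D).
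\]
The set of all such $m$ is compact, convex and $\Gamma(U_t)$-invariant. Averaging over finite subgroups and taking a cluster point, we find an invariant one.

The completion of $(\T(\B_t),m)$ is a $U_t$-system of size $\lambda$ that contains $\B_t$, and the canonical map $q$ into it extends $y$. Apply Proposition~\ref{prop:treat} to this system, with $\A=\B_t$. Let $\B_{t+1}$ be the resulting algebra, and put $z_t=h\circ q$.

Every countable subset of $\B$ lies in some $\B_t$. So $\B$ is a measure algebra, $\T(\B)=\bigcup_t\T(\B_t)$, and we may put $z=\bigcup_tz_t$. Finally, $\B$ has size $\lambda$ and contains the homogeneous algebra $\B_0$ of Maharam type $\lambda$. Hence each of its nonzero principal ideals has type $\lambda$, and (3) follows from Maharam's theorem.
\end{proof}

\subsection{The model}

Let $G$ be generic for $\B$. Let $\mathbf N$ be the symmetric submodel of $\mathbf V[G]$ given by the group $\Gamma$ and the normal filter generated by the subgroups
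\[
\operatorname{Fix}(S)=\{g\in\Gamma\mid gX_k=X_k\text{ for all }k\in S\},\qquad S\subseteq I\text{ countable};
\]
see~\cite[Chapter 15]{jech}.

\begin{lemma}\label{lem:model}
$\mathbf N$ satisfies $\zf+\dc$ and has the same reals as $\mathbf V[G]$. It contains a function $\Phi$ that assigns to each filter on $\omega$ in $\lr$ an ultrafilter extending it.
\end{lemma}

\begin{proof}
Consider a sequence in $\mathbf V[G]$ of countably many elements of $\mathbf N$. By the countable chain condition, it has a name assembled from countably many conditions and countably many hereditarily symmetric names. All of these have a common countable support. So $\mathbf N$ is closed under countable sequences, which gives the first assertion (compare~\cite{karagila}). In particular, $\lr$ is the same in both models.

By~\eqref{eq:norm} and the fact that $z$ is the identity on $\B$, whether $z(a)\in G$ depends only on the element of $\mathfrak P$ named by $a$. Hence $z$ determines an ultrafilter on $\mathfrak P$. Define $\Phi$ by
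\[
A\in\Phi(\mathscr F_{\alpha,r})\iff z([\alpha,\dot r,\dot A])\in G .
\]
Since $z$ is equivariant, this relation between $\alpha$, $r$ and $A$ has a hereditarily symmetric name. Therefore $\Phi\in\mathbf N$.
\end{proof}

Now fix a hereditarily symmetric name $\dot u$, fixed by $\operatorname{Fix}(S)$. Let $p\neq0$ be an element of $\B$, also fixed by $\operatorname{Fix}(S)$, which forces that $\dot u$ is a nonprincipal ultrafilter on $\omega$ containing $N\omega$ for all $N\geq1$. For $D\in\B_0^\Z$, let $u(D)$ be the meet of $p$ with the value of ``$D\cap\omega\in\dot u$''. If $i$ is greater than the level of every member of $S$, then
\begin{equation}\label{eq:equivariant}
g\,u(D)=u(gD)\qquad(g\in\Gamma_i(R)).
\end{equation}
The next lemma locates the stage at which $\dot u$ first appears.

\begin{lemma}\label{lem:birth}
There are $j<\omega_2$, $s<\omega_1$, $d\in\B_{s+1}$, a nonzero $e\leq d\wedge p$ in $\B$, and a Boolean homomorphism $v:\mathcal C_{j+1}\to\B_{s+1}\rest d$ such that:
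\begin{enumerate}
\item $e\wedge u(D)=e\wedge v(D)$ for all $D\in\mathcal C_{j+1}$;
\item $gd=d$ and $g\,v(D)=v(gD)$ whenever $g\in\Gamma_i(R)$ and $i\geq j$;
\item for each $n\in\Z$, the bits $\zeta^n_l=v(X_l-n)$ form an $R$-stable point on $M_j$, with domain $d$ and position $n$, which is new over $\B_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Choosing the level.} In $\B\otimes_{\B_t}\B$, let $a_{t,j}$ be the event that $p$ and $p'$ hold and that $u(D)=u(D)'$ for all $D\in\mathcal C_j$. For each $t$, these events decrease with $j<\omega_2$. By the countable chain condition they are eventually constant, say equal to $a_t$. There are only $\omega_1$ values of $t$. So we can fix $j$, greater than the level of every member of $S$, such that $a_{t,j}=a_{t,j+1}=a_t$ for all $t$.

Put $\xi^n_l=u(X_l-n)$ for $l\in M_j$. For a periodic set $D$, the event $u(D-n)$ is $p$ if $n\in D$, and $0$ otherwise. Together with~\eqref{eq:equivariant}, this shows that $\xi^n$ is a point with domain $p$ and position $n$. We claim that, in $\B\otimes_{\B_t}\B$,
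\begin{equation}\label{eq:agree}
[\xi^n=(\xi^n)']=a_t\qquad\text{for all }n\in\Z .
\end{equation}
The left side is clearly above $a_{t,j+1}$. For the converse, let $D\in\mathcal C_j$ and $l\in M_j$, and consider the gate $X_l\mapsto X_l\sd(D+n)$. It fixes the left side by Lemma~\ref{lem:independence}(2). It changes $\xi^n_l$ by $u(D)$, and $(\xi^n_l)'$ by $u(D)'$. So $u(D)=u(D)'$ holds below the left side, which is thus below $a_{t,j}$.

{\it Choosing the stage.} If $\B_t$ contains $p$ and one bit of $\xi^0$, then it contains all of them, by applying transpositions. In that case $a_t\neq0$. Let $t$ be least with $a_t\neq0$. By~\eqref{eq:agree}, $t$ is least such that $\xi^0$ is not new over $\B_t$. It is not a limit, since the inequalities $c_F\leq2^{-|F|}$ pass to limits of chains.

Nor is $t=0$. Let $F\subseteq M_j$ be finite. As $\dot u$ is nonprincipal, the functions $\E(p\wedge[\xi^0\rest F=\sigma]\mid\B_0)$ are fixed by the gates that flip a single bit $X_l(n)$ with $l\in F$. So they do not depend on the coordinates in $F$. The gates that complement some of the $X_l$, $l\in F$, therefore fix these functions, and they also permute them transitively. The $2^{|F|}$ functions must then coincide, and $c_F(\xi^0/\B_0)\leq2^{-|F|}$. Hence $t=s+1$ for some $s$, and $a_s=0$.

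{\it Defining $v$.} The event $a_t=a_{t,j}$ is the decreasing limit, over the finite partitions $\mathcal Q\subseteq\mathcal C_j$ of $\Z$, of the events $\bigvee_{D\in\mathcal Q}u(D)\wedge u(D)'$. Choose $\mathcal Q$ for which this event has measure less than $2\mu(a_t)$. Then some $D_0\in\mathcal Q$ is such that $b=u(D_0)$ satisfies $\mu(a_t\wedge b\wedge b')>\frac12\mu(b\wedge b')$. Put
\[
\beta=\E(b\mid\B_t),\qquad\gamma=\E(a_t\wedge b\wedge b'\mid\B_t),\qquad d=[\gamma>\beta^2/2].
\]
Then $d\neq0$, and $\beta>0$ on $d$. For $D\in\mathcal C_{j+1}$, let $w(D)=\E(b\wedge u(D)\mid\B_t)$ and
\[
v(D)=d\wedge[w(D)>\beta/2].
\]
Let $\mathcal Q\subseteq\mathcal C_{j+1}$ be any finite partition of $\Z$. We have $\sum_{D\in\mathcal Q}w(D)=\beta$, and also $\sum_{D\in\mathcal Q}w(D)^2\geq\gamma$ because $a_t=a_{t,j+1}$. So, on $d$, exactly one cell has $w(D)>\beta/2$, and that cell has $w(D)\geq\gamma/\beta$. It follows that $v$ is a Boolean homomorphism. Let $e$ be the decreasing limit of the events $b\wedge\bigvee_{D\in\mathcal Q}u(D)\wedge v(D)$. Then (1) holds, and
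\begin{equation}\label{eq:positive}
\E(e\mid\B_t)\geq\gamma/\beta>0\quad\text{on }d .
\end{equation}

An element of $\Gamma_i(R)$ with $i\geq j$ fixes each member of $\mathcal C_j$. By~\eqref{eq:equivariant} it fixes $b$ and $a_t$, and hence $\beta$, $\gamma$ and $d$. This gives (2). Since also $v(N\Z)=d$ for all $N$, each $\zeta^n$ is an $R$-stable point with position $n$.

Finally, let $x=[\zeta^n=(\zeta^n)']$ in $\B\otimes_{\B_s}\B$. By (1) and~\eqref{eq:agree}, $x\wedge e\wedge e'\leq a_s=0$. The event $x$ belongs to the subalgebra generated by the two copies of $\B_t$, so
\[
0=\mu(x\wedge e\wedge e')=\int_x\E(e\mid\B_t)\,\E(e\mid\B_t)'\,d\mu .
\]
As $x\leq d\wedge d'$, inequality~\eqref{eq:positive} forces $x=0$. Thus $\zeta^n$ is new over $\B_s$.
\end{proof}

\begin{theorem}\label{thm:main}
The model $\mathbf N$ satisfies $\zf+\dc$ together with the following statements.
\begin{enumerate}
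\item There is a function that assigns to every filter on $\omega$ in $\lr$ an ultrafilter extending it.
\item If $u$ is a nonprincipal ultrafilter on $\omega$ that contains $N\omega$ for all $N\geq1$, then there is $A\in u$ such that $A-n\notin u$ for all $n\geq1$.
\item There is no idempotent ultrafilter on $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:model} gives $\zf+\dc$ and (1). Suppose that (2) fails, and let $\dot u$ be a hereditarily symmetric name for a counterexample. Let $p\neq0$ be the value of the statement that $\dot u$ is a counterexample; it is fixed by every automorphism that fixes $\dot u$. Apply Lemma~\ref{lem:birth}. By Proposition~\ref{prop:tower}(2), there are $l\in M_j$ and $k\in R$ of level $j$ for which the conclusion of Proposition~\ref{prop:treat} holds for the points $\zeta^n$. Then
\[
v(X_k-n)=v(X_l-n)\sd v\big((X_l\sd X_k)-n\big)=\zeta^n_l\sd\tau_{l,k}\zeta^n_l ,
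\]
which is $d$ for $n=0$, and $0$ for $n\neq0$. So the nonzero condition $e\leq p$ forces that $A=X_k\cap\omega$ belongs to $\dot u$ and that no $A-n$ with $n\geq1$ does. This contradicts the choice of $p$.

If $u$ and $A$ are as in (2), then $\{n\mid A-n\in u\}=\{0\}$, so $A\in u$ and $A\notin u+u$. This gives (3).
\end{proof}

If two of $u,u+u,\ldots$ coincide, then $u$ generates a finite semigroup, and a finite semigroup has an idempotent element. We thus obtain, for all nonprincipal ultrafilters of $\mathbf N$, the conclusion that~\cite{fns} proves for those built from a selective ultrafilter.

\begin{corollary}
If $\zf$ is consistent, then so is $\zf+\dc$ together with the statements that every projective filter on $\omega$ extends to an ultrafilter and that every nonprincipal ultrafilter on $\omega$ generates a free subsemigroup. In particular, $\zf+\dc$ does not prove that the existence of a nonprincipal ultrafilter on $\omega$ implies that of an idempotent.
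\end{corollary}

Our construction uses that the trace of each filter on $\B_t$ is known at stage $t$, and is invariant under the larger group $\Gamma(U_t)$. This need not be so for filters defined from $\Phi$, which is why the following question is not answered here.

\begin{question}
Does $\zf+\ut(\omega)$ prove that there is an idempotent ultrafilter?
\end{question}

\section{Compactness without recurrence}

Birkhoff's recurrence theorem states that a homeomorphism $T$ of a nonempty compact Hausdorff space has a {\bf recurrent} point, that is, a point $x$ such that every neighbourhood of $x$ contains $T^nx$ for some $n\geq1$. In $\zf$ it follows from the existence of an idempotent, since the limit of an orbit along an idempotent is recurrent. We now show that some such hypothesis is needed.

Let $\mathcal A\subseteq\wp(\Z)$ be a translation-invariant Boolean algebra that contains the finite sets and the periodic sets. Its Stone space contains $\Z$ as a dense subset, and carries the homeomorphism $Tx=\{B\mid B-1\in x\}$. The space is compact if every filter of $\mathcal A$ extends to an ultrafilter. Thanks to the periodic sets, the points $T^nx$ are pairwise distinct. Call $x$ {\bf wandering} if some $B\in x$ satisfies $B-n\notin x$ for all $n\neq0$. This property is $T$-invariant, holds of the principal ultrafilters, and excludes recurrence.

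Over $\mathbf V=\mathbf L$, define a finite support iteration of length $\omega_1$, with generic $G$ and intermediate models $\mathbf V[G_\gamma]$, along with algebras $\mathcal A_\gamma\in\mathbf V[G_\gamma]$. Let $\mathcal A_0$ be generated by the finite sets and the periodic sets, and take unions at limits. At stage $\gamma$, let $D_\gamma\supseteq\Z$ be the set of wandering ultrafilters on $\mathcal A_\gamma$ that belong to $\mathbf V[G_\gamma]$. Add a function $d_\gamma:D_\gamma\to2$ with finite conditions. Put $a_\gamma=\{n\in\Z\mid d_\gamma(n)=1\}$, and let $\mathcal A_{\gamma+1}$ be generated by $\mathcal A_\gamma$ and the translates of $a_\gamma$. Let $\mathcal A=\bigcup_\gamma\mathcal A_\gamma$.

For $B\in\mathcal A_\gamma$, let $\hat B(x)=1$ if $B\in x$, and $\hat B(x)=0$ otherwise. To {\bf flip by $B$} at stage $\gamma$ is to replace $d_\gamma$ by $d_\gamma+\hat B$ modulo $2$. This replaces $a_\gamma$ by $a_\gamma\sd B$, and changes none of the models $\mathbf V[G_\eta]$, algebras $\mathcal A_\eta$ or sets $D_\eta$. The result is therefore again generic, and it has the same sequence of cosets
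\[
\vec d=\big\langle\{d_\gamma+\hat B\mid B\in\mathcal A_\gamma\}\ \big|\ \gamma<\omega_1\big\rangle .
\]
Let $\mathbf N^*$ be the class of sets hereditarily definable in $\mathbf V[G]$ from $\vec d$ and a countable sequence of ordinals. By Solovay's argument~\cite{solovay}, it satisfies $\zf+\dc$. It contains $\mathcal A$. Say that a set is {\bf $\beta$-definable} if it is definable in $\mathbf V[G]$ from $\vec d$ and parameters in $\mathbf V[G_\beta]$. By the countable chain condition, each element of $\mathbf N^*$ is $\beta$-definable for some $\beta<\omega_1$.

\begin{lemma}\label{lem:homogeneous}
Every statement about $\vec d$ and parameters in $\mathbf V[G_\beta]$ is decided, over $\mathbf V[G_\beta]$, by the empty condition of the remaining iteration. In particular, every $\beta$-definable subset of $\mathcal A_\beta$ belongs to $\mathbf V[G_\beta]$.
\end{lemma}

\begin{proof}
Any function from a finite subset of $D_\gamma$ to $2$ is a restriction of some $\hat B$. Given a condition and a generic, run through the support of the condition in increasing order, flipping at each stage so as to meet it. This yields a generic that contains the condition, with the same extension and the same $\vec d$. So no two conditions force contradictory statements of this kind.
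\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\mathscr F$ be a $\beta$-definable filter of $\mathcal A$. Let $x\in\mathbf V[G_\beta]$ be an ultrafilter on $\mathcal A_\beta$ that is compatible with $\mathscr F$ and is not wandering. Then every choice, for each $n\in\Z$, of either $a_\beta-n$ or its complement is compatible with $\mathscr F\cup x$.
\end{lemma}

\begin{proof}
Fix a finite $F\subseteq\Z$. Let $Z\subseteq2^F$ be the nonempty set of choices on $F$ that are compatible with $\mathscr F\cup x$. By Lemma~\ref{lem:homogeneous} at $\beta+1$, some finite $q\subseteq d_\beta$ forces over $\mathbf V[G_\beta]$ that this set is $Z$. The points $T^nx$ are distinct and lie outside $D_\beta$. So for any $\sigma\in2^F$ there is $B\in\mathcal A_\beta$ such that $\hat B$ vanishes on the domain of $q$ and $\hat B(T^nx)=\sigma(n)$ for $n\in F$. Flipping by $B$ preserves $q$ and $\mathscr F$. Modulo $x$, it complements $a_\beta-n$, for $n\in F$, exactly when $\sigma(n)=1$. Hence $Z+\sigma=Z$ for all $\sigma$, and $Z=2^F$.
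\end{proof}

\begin{theorem}\label{thm:birkhoff}
In $\mathbf N^*$, the Stone space of $\mathcal A$ is compact and all of its points are wandering. Hence, if $\zf$ is consistent, then $\zf+\dc$ does not prove Birkhoff's recurrence theorem, even for separable zero-dimensional spaces.
\end{theorem}

\begin{proof}
Let $y\in\mathbf N^*$ be an ultrafilter on $\mathcal A$, and suppose that it is $\beta$-definable. Then $x=y\cap\mathcal A_\beta$ belongs to $\mathbf V[G_\beta]$. If $x$ were not wandering, Lemma~\ref{lem:fibre} would make both $a_\beta$ and its complement compatible with $y$. So $x$ is wandering, and therefore so is $y$.

For compactness, let $\mathscr F\in\mathbf N^*$ be a $\beta$-definable filter of $\mathcal A$. In $\mathbf V[G_\beta]$, extend $\mathscr F\cap\mathcal A_\beta$ to an ultrafilter $x$ on $\mathcal A_\beta$. If $x$ is wandering, put $\delta=\beta$ and $x_\delta=x$. Otherwise put $\delta=\beta+1$, and let $x_\delta$ be generated by $x$, the set $a_\beta$, and the complements of the $a_\beta-n$ with $n\neq0$. By Lemma~\ref{lem:fibre}, in both cases $x_\delta\in D_\delta$ is compatible with $\mathscr F$.

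We extend $x_\delta$ to ultrafilters $x_\gamma$ on $\mathcal A_\gamma$, compatible with $\mathscr F$, by a recursion definable from $\vec d$, $\mathscr F$ and $x_\delta$. At limits we take unions. Each $x_\gamma$ is then $\gamma$-definable and wandering, so all the $T^nx_\gamma$ belong to $D_\gamma$ by Lemma~\ref{lem:homogeneous}. An extension $x'$ of $x_\gamma$ to $\mathcal A_{\gamma+1}$ is determined by the sequence
\[
\epsilon(n)=\hat a_\gamma(T^nx')+d_\gamma(T^nx_\gamma)\pmod 2\qquad(n\in\Z).
\]
Flipping by $B$ changes both summands by $\hat B(T^nx_\gamma)$, so $\epsilon$ depends only on $x'$ and $\vec d$. The sequences $\epsilon$ that come from extensions compatible with $\mathscr F$ form a nonempty closed subset of $2^\Z$. Let $x_{\gamma+1}$ correspond to the lexicographically least of them, for a fixed enumeration of $\Z$.

The union of the $x_\gamma$ is an ultrafilter on $\mathcal A$ that extends $\mathscr F$. It is definable from $\vec d$, $\mathscr F$ and the countable set of reals $x_\delta$, so it belongs to $\mathbf N^*$.
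\end{proof}

\begin{thebibliography}{99}

\bibitem{blass}
A. R. Blass, {\em Selective ultrafilters and homogeneity.} Ann. Pure Appl. Logic {\bf 38} (1988), 215--255.

\bibitem{dnt}
M. Di Nasso and E. Tachtsis, {\em Idempotent ultrafilters without Zorn's Lemma.} Proc. Amer. Math. Soc. {\bf 146} (2018), 397--411.

\bibitem{feferman}
S. Feferman, {\em Some applications of the notions of forcing and generic sets.} Fund. Math. {\bf 56} (1964/65), 325--345.

\bibitem{fns}
D. Fern\'andez-Bret\'on, J. Navarro-Castillo and J. A. Soria-Rojas, {\em Q-points, selective ultrafilters, and idempotents, with an application to choiceless set theory.} arXiv preprint, 2024.

\bibitem{fremlin}
D. H. Fremlin, {\em Measure Theory,} Volumes 3 and 4. Torres Fremlin, Colchester, 2002--2003.

\bibitem{furstenberg}
H. Furstenberg, {\em Recurrence in Ergodic Theory and Combinatorial Number Theory.} Princeton University Press, 1981.

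\bibitem{jech}
T. Jech, {\em Set Theory.} Third millennium edition, Springer, 2003.

\bibitem{karagila}
A. Karagila, {\em Preserving dependent choice.} Bull. Pol. Acad. Sci. Math. {\bf 67} (2019), 19--29.

\bibitem{koppelberg}
S. Koppelberg, {\em Handbook of Boolean Algebras,} Volume 1. North-Holland, 1989.

\bibitem{pincus-solovay}
D. Pincus and R. M. Solovay, {\em Definability of measures and ultrafilters.} J. Symb. Log. {\bf 42} (1977), 179--190.

\bibitem{solovay}
R. M. Solovay, {\em A model of set-theory in which every set of reals is Lebesgue measurable.} Ann. of Math. {\bf 92} (1970), 1--56.

\bibitem{tachtsis}
E. Tachtsis, {\em On the set-theoretic strength of Ellis' Theorem and the existence of free idempotent ultrafilters on $\omega$.} J. Symb. Log. {\bf 83} (2018), 551--571.

\bibitem{zapletal}
J. Zapletal, {\em The Boolean prime ideal theorem and Vitali sets.} arXiv:2609.17087, 2026.

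\end{thebibliography}
\end{document}
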